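# The sign of the Levi form and regularity at the boundary in the $\bar\partial$-problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\Omega\subset\mathbb C^n$ be a smoothly bounded domain whose Levi form has at most $q-1$ negative eigenvalues. By Andreotti–Grauert theory, $\bar\partial$ is solvable in the interior in degree $q$. We ask whether it is solvable up to the boundary, as it is for $q=1$ by the theorems of Hörmander and Kohn.

For $3\le q\le n-2$ the answer is no. We construct such a domain, satisfying $Z(q)$ at all boundary points but one, and a closed form, smooth on the closure, which has no primitive extending as a current near that point. For $q=n-1$ we prove that a solution smooth up to the boundary always exists. The $L^2$ estimate can fail for every $2\le q\le n-1$. The smooth problem for $q=2$, $n\ge4$, is left open.

## 1. Introduction

The known estimates for $\bar\partial$ on non-pseudoconvex domains with degenerate Levi form use more than the signs of its eigenvalues. This paper examines whether the additional hypotheses are needed. The results are Theorems 1.3, 1.5 and 1.6.

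### 1.1. The $\bar\partial$-problem at the boundary

Let $\Omega\subset\mathbb C^n$ be a bounded domain with smooth boundary $b\Omega$, and let $1\le q\le n-1$. A superscript $q$ on a function space denotes $(0,q)$-forms with coefficients in that space. We consider the equation $\bar\partial u=f$ for $\bar\partial$-closed $f$ of degree $q$.

**Definition 1.1.**

1. *Interior solvability:* each closed $f\in C^\infty(\Omega)^q$ has a solution in $C^\infty(\Omega)^{q-1}$.
2. *$L^2$ estimate:* the operator $\bar\partial:L^2(\Omega)^{q-1}\to L^2(\Omega)^q$ has closed range.
3. *Regularity at the boundary:* each closed $f\in C^\infty(\bar\Omega)^q$ has a solution in $C^\infty(\bar\Omega)^{q-1}$.

All three hold on pseudoconvex domains [H65], [K73]. The second is necessary for the existence of a bounded $\bar\partial$-Neumann operator $N_q$.

### 1.2. The condition $W(q)$

Let $\lambda_1\le\dots\le\lambda_{n-1}$ be the eigenvalues of the Levi form.

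**Definition 1.2.** The domain satisfies $W(q)$ if $\lambda_q\ge0$ on $b\Omega$.

This condition does not depend on a metric, and $W(1)$ is pseudoconvexity. By Andreotti–Grauert [AG62] and Eastwood–Vigna Suria [EV80], $W(q)$ is equivalent to interior solvability in all degrees $\ge q$. It is therefore the natural hypothesis for extending the theorems of Hörmander and Kohn.

### 1.3. Relation to the literature

Results at the boundary have been obtained under the following stronger assumptions.

1) If $\lambda_q>0$ everywhere, then $Z(q)$ holds and there is a subelliptic estimate of order $\frac12$ [H65], [FK72].

2) Ho [Ho91] treats domains with $\lambda_1+\dots+\lambda_q\ge0$. Michel [Mi93] treats boundaries with a constant number of negative eigenvalues.

3) Zampieri [Z00] and Ahn [A07] prove local and global regularity at the boundary on *$q$-pseudoconvex* domains. In the formulation of Khanh [Kh10], the hypothesis is that $\lambda_1+\dots+\lambda_q$ dominates the trace of the Levi form on a smooth subbundle of rank $q_o<q$. This implies $W(q)$, and it underlies the method of weights in [Kh10] and [KZ11]. Harrington and Raich [HR15] replace the subbundle by a field of Hermitian matrices.

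As far as we know, it has remained undecided whether $W(q)$ alone suffices.

### 1.4. The main theorems

Our main result is that Kohn's theorem does not extend to $W(q)$. It can fail even when $Z(q)$ is lost at a single point.

**Theorem 1.3.** *Let $3\le q\le n-2$. There are a smoothly bounded domain $\Omega\subset\mathbb C^n$, diffeomorphic to a ball, with $0\in b\Omega$, and a $\bar\partial$-closed form $f\in C^\infty(\bar\Omega)^q$ with the following properties.*

1. *The Levi form vanishes at $0$ and has at least $n-q$ positive eigenvalues at every other boundary point. In particular $W(q)$ holds.*
2. *The form $f$ lies in the closure of $\bar\partial C^\infty(\bar\Omega)^{q-1}$ in $C^\infty(\bar\Omega)^q$.*
3. *There is no neighborhood $U$ of $0$ and no current $u$ on $U$ such that $\bar\partial u=f$ in $U\cap\Omega$.*

Thus $f$ has solutions in $C^\infty(\Omega)^{q-1}$, but none in any Sobolev space, of positive or negative order, even locally.

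**Corollary 1.4.** *On this boundary, the $C^\infty$ Poincaré lemma for $\bar\partial_b$ fails at $0$ in degree $q$.*

If $n\ge2q+1$, the Levi form nowhere has exactly $q$ positive or exactly $q$ negative eigenvalues. The obstruction is then different from the classical one of [AH72] and [AFN81].

In top degree we obtain the full extension of Kohn's theorem.

**Theorem 1.5.** *Let $\Omega\subset\mathbb C^n$, $n\ge2$, be smoothly bounded and satisfy $W(n-1)$, that is, have no strictly pseudoconcave boundary point. Then regularity at the boundary holds in degree $n-1$.*

The last theorem shows that $W(q)$ implies the $L^2$ estimate only for $q=1$.

**Theorem 1.6.** *Let $n\ge3$. There is a smoothly bounded domain in $\mathbb C^n$ whose Levi form has at most one negative eigenvalue at each point, and on which the $L^2$ estimate fails in every degree $2\le q\le n-1$.*

On this domain, $\bar\partial$ is solvable in $C^\infty(\bar\Omega)$ in degree $n-1$, although there is no bounded operator $N_{n-1}$.

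Both counterexamples use Treves's reduction of tube models to a weighted de Rham complex [T76]; see also Maire [M80]. We test with concentrated solutions as in Hörmander [H60], and localize with the Gaussian of Baouendi–Treves [BT81]. The new ingredient is a periodic weight on $\mathbb R^4$ whose Hessian has at most two negative eigenvalues, and for which $d$ behaves like a difference operator of any prescribed order. Its triangular pattern resembles that of the hydra groups [DR13]. Theorem 1.5 combines duality with a quantitative form of the maximum principle of [HM78].

Section 2 contains the background. The weight is constructed in Section 3. Theorems 1.3, 1.5 and 1.6 are proved in Sections 4, 5 and 6.

## 2. Background

### 2.1. Notation

A *chain* is a finite real combination $\sum c_iP_i$ of compact oriented submanifolds with corners. Its *mass* is $\mathbf M=\sum|c_i|\operatorname{vol}P_i$.

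For a smooth real function $g$, we write $\operatorname{ind}g\le p$ if its real Hessian has at most $p$ negative eigenvalues at each point. Equivalently, the Hessian is semipositive on a subspace of codimension $p$.

Fix a smooth even convex function $\vartheta$ with $\vartheta(t)=|t|/2$ for $|t|\ge\frac12$, and put
$$\mu(s,t)=\tfrac12(s+t)-\vartheta(s-t).$$
This function is nondecreasing in each variable. It satisfies $\min-\frac14\le\mu\le\min$, and it equals $\min(s,t)$ when $|s-t|\ge\frac12$.

**Lemma 2.1.**

1. *If $g$ and $h$ have semipositive Hessians, then $\operatorname{ind}\mu(g,h)\le1$.*
2. *If $\operatorname{ind}g\le p$, $h$ is convex and $\chi'\ge0$, then $\operatorname{ind}\chi(g+h)\le p+1$.*
3. *If $\operatorname{ind}g\le p$ and one variable of $g$ is replaced by $|x'|-R$, with $x'\in\mathbb R^{k+1}\setminus0$, the new function has index at most $p+k$.*

*Proof.* In (1) the Hessian is
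$$\mu_s\operatorname{Hess}g+\mu_t\operatorname{Hess}h-\vartheta''\,(dg-dh)^2.$$
In (2) it is $\chi'\operatorname{Hess}(g+h)+\chi''(dg+dh)^2$. In both cases the last term has rank at most one. In (3) it is the direct sum of $\operatorname{Hess}g$ and a form on the $k$ angular directions. $\square$

### 2.2. The domain associated with a weight

For $N\le n-1$, write points of $\mathbb C^n$ as
$$\zeta=(z,z'',w),\qquad z=x+iy\in\mathbb C^N,\quad w=s+iv\in\mathbb C.$$
Let $\theta_0(t)=te^{-1/t}$ for $t>0$ and $\theta_0(t)=0$ for $t\le0$. Both $\theta_0'$ and $\theta_0''$ are positive for $t>0$. Let $\theta(t)$ be either $\theta_0(t)$ or $\theta_0(t-1)$, and set
$$\Omega=\{\rho<0\},\qquad \rho=-s+\varphi(x)+\theta(|\zeta|^2).\tag{2.1}$$

**Lemma 2.2.** *Let $\varphi\in C^\infty(\mathbb R^N)$ vanish to infinite order at $0$, have sufficiently small $C^1$ norm, and satisfy $\operatorname{ind}\varphi\le p$. Then $\Omega$ is smoothly bounded and diffeomorphic to a ball. Its Levi form vanishes at $0$ and has at most $p$ negative eigenvalues everywhere. If $\theta=\theta_0$, it has at least $n-1-p$ positive eigenvalues away from $0$.*

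*Proof.* The function $\rho_0=-s+\theta(|\zeta|^2)$ is convex, tends to $+\infty$ at infinity and takes negative values. So it defines a smoothly bounded convex domain. If $\|\varphi\|_{C^1}$ is small, $0$ is a regular value of $\rho_0+t\varphi$ for $0\le t\le1$, and the corresponding domains are isotopic.

The complex Hessian of $\varphi(x)$ is one quarter of its real Hessian, so it is semipositive on a complex subspace of codimension $p$. The function $\theta(|\zeta|^2)$ is plurisubharmonic, strictly so away from $0$ when $\theta=\theta_0$. Intersecting that subspace with the complex tangent space gives the assertions. $\square$

If $F$ is a $q$-form on $\mathbb R^N$, let $F^\flat$ be the $(0,q)$-form obtained by replacing each $dx_i$ by $d\bar z_i$. Write $dz=dz_1\wedge\dots\wedge dz_N$. Then
$$\bar\partial F^\flat=\tfrac12(dF)^\flat,\qquad F^\flat\wedge dz=2^qF\wedge dz.\tag{2.2}$$

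For large $K$ put
$$G=\exp\big(K^2(z_1^2+\dots+z_N^2+w^2)\big),\qquad I=[-K^{-1/2},K^{-1/2}]^{N+1}.$$
Suppose that $|x|,|s|\le20/K$, and that $0\le\beta(y,v)\le1$ with $\beta=1$ on $I$. Then
$$|G|\lesssim e^{-K^2(|y|^2+v^2)},\qquad \int\beta G\,dy\,dv=\Big(\frac{\sqrt\pi}K\Big)^{N+1}+O(e^{-K}),\tag{2.3}$$
with constants depending only on $N$. The second formula holds because $\int_{\mathbb R}e^{K^2(a+it)^2}dt=\sqrt\pi/K$ for every real $a$.

## 3. Weights of bounded index with arbitrarily large loss

**Theorem 3.1.** *Let $q\ge3$, $N=q+1$ and $m\ge2$. There is a smooth compactly supported $(q-1)$-form $\omega$ on $\mathbb R^N$ with the following property. For every large $K$ there are a smooth function $\Phi$ and a $q$-chain $\Gamma$, compactly supported in $\{|x|<5K\}$, such that:*

*(a) $-1\le\Phi\le0$, $\operatorname{ind}\Phi\le q-1$, and each derivative of $\Phi$ is bounded independently of $K$;*

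*(b) $\Phi=0$ on $\operatorname{supp}d\omega$, and $\int_\Gamma d\omega=1$;*

*(c) $\partial\Gamma=Y+Y'$, where $\Phi=-1$ on $Y$ and*
$$\mathbf M(\Gamma)+\mathbf M(Y)\le C_mK^3,\qquad \mathbf M(Y')\le C_mK^{3-m}.$$

By Stokes' theorem, every primitive $u$ of $d\omega$ then satisfies $\sup|u|e^{-K\Phi}\ge c_mK^{m-3}$, while $|d\omega|e^{-K\Phi}$ stays bounded. The exponent $m$ is arbitrary, although the dimension and the index are fixed.

In 3.1–3.3 we take $q=3$ and $N=4$.

### 3.1. A periodic system of cylinders

Use coordinates $(x_0,x_1,x_2,x_3)$. For $j\ge1$, let $a_j$ be the one of $x_1,x_2,x_3$ whose index is congruent to $j$ modulo $3$. Let $\tau_j$ be the unit translation in that coordinate. The group $\mathbb Z^3$ acts on the last three coordinates, and we write $\widehat E=E+\mathbb Z^3$.

Put $t_i=i/(m+2)$ for $0\le i\le m+1$, and $\eta=1/(4m+8)$. For $1\le j\le m$, choose a smoothly bounded compact convex set $D_j$ in the $(x_0,a_{j+1})$-plane such that
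$$D_j\subset[-2j,2j]\times[t_{j-1},t_{j-1}+\eta],\qquad bD_j\supset[-2j+1,2j-1]\times\{t_{j-1}\}.$$
Define
$$
\begin{aligned}
C_j&=\{(x_0,a_{j+1})\in bD_j,\ a_{j+2}=t_j\},\\
S_j&=\{(x_0,a_{j+1})\in D_j,\ a_{j+2}=t_j,\ t_{j+1}-1\le a_j\le t_{j+1}\},\\
\Delta_j&=S_j\cap\{a_j=t_{j+1}\}.
\end{aligned}
$$
Thus $C_j$ is a two-dimensional cylinder in the direction $a_j$, with a flat face. The set $S_j$ is one period of the corresponding solid cylinder, and the disc $\Delta_j$ is one of its ends.

**Lemma 3.2.**

1. *The sets $\widehat C_i$ and $\widehat C_j$ are disjoint if $|i-j|\ge2$. The discs $\Delta_j+\nu$, for $1\le j\le m$ and $\nu\in\mathbb Z^3$, are pairwise disjoint.*
2. *For $j<m$, the disc $\Delta_j$ lies in the interior of the flat face of $C_{j+1}$ and in the lateral boundary of $S_{j+1}$. No other translate of it meets $S_{j+1}$. Moreover $\widehat C_j\cap\widehat C_{j+1}=\widehat{b\Delta_j}$.*

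*Proof.* Say that a number has label $i$ if it lies in $t_i+[0,\eta]+\mathbb Z$. A number has at most one label. The last three coordinates of a point of $\widehat C_j$ carry the labels $j-1$ and $j$. Those of a point of $\widehat\Delta_j$ carry the labels $j-1,j,j+1$. Three coordinates cannot carry four labels, and distinct translates of one disc are clearly disjoint. This proves (1).

Since $a_{j+3}=a_j$, the flat face of $C_{j+1}$ contains
$$\{|x_0|\le2j+1,\ a_{j+2}=t_j,\ a_j=t_{j+1}\},$$
whose interior contains $\Delta_j$. Also $[t_{j-1},t_{j-1}+\eta]\subset(t_{j+2}-1,t_{j+2})$, which gives the assertions about $S_{j+1}$. Finally, $a_j\equiv t_{j+1}$ modulo $1$ on $\widehat C_{j+1}$, and this congruence cuts out $\widehat{b\Delta_j}$ on $\widehat C_j$. $\square$

We remove these discs from the faces and set
$$X=\widehat C_1\cup\bigcup_{j=2}^m\big(\widehat C_j\setminus\widehat{\operatorname{int}\Delta_{j-1}}\big),$$
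where int denotes the relative interior.

### 3.2. Construction of the chain

Put $p_j=1-\tau_j^{-1}$, acting on chains, and $\Delta_0=0$. By Lemma 3.2 we can orient $S_1,\Delta_1,S_2,\Delta_2,\dots$ successively so that
$$\partial S_j=p_j\Delta_j-\Delta_{j-1}+Y_j,\qquad\operatorname{supp}Y_j\subset X.\tag{3.1}$$
Here $p_j\Delta_j$ consists of the two ends of $S_j$, and $Y_j$ is the lateral boundary with the disc $\Delta_{j-1}$ removed.

Choose $\gamma\in C_c^\infty(\mathbb R^3)$ supported in the unit ball, with $\gamma(0)=1$. Let $\tau^\nu$ denote translation by $\nu$, and set
$$b=\sum_{\nu\in\mathbb Z^3}\gamma(\nu/K)\tau^\nu,\qquad \Gamma=b\sum_{j=1}^mp_1\cdots p_{j-1}S_j.$$
By (3.1) the discs in $\partial\Gamma$ telescope. Hence $\partial\Gamma=Y+Y'$, where
$$Y=b\sum_{j=1}^mp_1\cdots p_{j-1}Y_j,\qquad Y'=b\,p_1\cdots p_m\Delta_m.$$
Each of these chains has $O(K^3)$ terms with bounded coefficients. The coefficients of $Y'$ are differences of order $m$ of $\gamma(\cdot/K)$, so they are $O(K^{-m})$. This gives the mass bounds in (c). The chain $Y$ lies in $X$, and for large $K$ all the chains lie in $\{|(x_1,x_2,x_3)|\le2K\}$.

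The point $P=(0,\,t_2-\frac12,\,t_0,\,t_1)$ lies on the flat lateral face of $S_1$. It lies on no other cylinder, by Lemma 3.2. It is not in $\widehat\Delta_m$, because it carries the label $0$. Near $P$, therefore, $\partial\Gamma$ is the plane $\{x_2=t_0,\ x_3=t_1\}$ with multiplicity $\pm1$.

Choose
$$\omega=\alpha_1(x_0,x_1)\,\alpha_2(x_2,x_3)\,dx_0\wedge dx_1$$
supported near $P$, with $\alpha_2=1$ near $(t_0,t_1)$. Normalize $\alpha_1$ so that $\int_{\partial\Gamma}\omega=1$. This form does not depend on $K$, we have $\int_\Gamma d\omega=1$, and $\operatorname{supp}d\omega$ meets none of the $\widehat C_j$.

### 3.3. Construction of the weight

**Lemma 3.3.** *There are a periodic open set $V$ with $X\subset V\subset\{|x_0|\le2m+1\}$, disjoint from $\operatorname{supp}d\omega$, and a smooth periodic function $\Psi\ge0$ on $V$ such that*
$$\operatorname{ind}\Psi\le1,\qquad\Psi\le m\ \text{ on }X,\qquad\{\Psi\le m+2\}\ \text{ is closed in }\mathbb R^4.$$

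*Proof.* Let $d_j(x_0,a_{j+1})$ be the signed distance to $bD_j$, negative inside. For $j<m$ put
$$U_j=\{d_j<\kappa,\ |a_{j+2}-t_j|<\kappa,\ |a_j-t_{j+1}|<\kappa\}.$$
This is a neighborhood of $\Delta_j$. Fix $\kappa$ so small that all translates of the sets $\bar U_j$ are disjoint and that, on $\bar U_j$,
$$
\begin{aligned}
\operatorname{dist}(\cdot,\widehat C_j)^2&=d_j^2+(a_{j+2}-t_j)^2,\\
\operatorname{dist}(\cdot,\widehat C_{j+1})^2&=(a_j-t_{j+1})^2+(a_{j+2}-t_j)^2.
\end{aligned}\tag{3.2}
$$

Set
$$g_j=j+\varepsilon^{-2}\operatorname{dist}(\cdot,\widehat C_j)^2,\qquad V_j=\{g_j\le m+4\}.$$
The sets $\widehat C_j$ are compact modulo $\mathbb Z^3$. By Lemma 3.2 we can therefore fix $\varepsilon$ so small that $\kappa^2/\varepsilon^2>m+4$ and:

- $g_j$ is smooth near $V_j$;
- $V_j$ lies in $\{|x_0|\le2m+1\}$ and misses $\operatorname{supp}d\omega$;
- $V_i\cap V_j=\emptyset$ for $|i-j|\ge2$, and $V_j\cap V_{j+1}\subset\widehat U_j$.

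Near $bD_j$ we have $\operatorname{Hess}d_j^2=2\nabla d_j\otimes\nabla d_j+2d_j\operatorname{Hess}d_j$. Since $D_j$ is convex, $\operatorname{Hess}d_j$ is semipositive of rank at most one. Hence $\operatorname{ind}g_j\le1$ on $V_j$, and the Hessian of $g_j$ is semipositive on the outer side $d_j\ge0$.

We now open the holes. Put $\tilde g_1=g_1$. Put $\tilde g_{j+1}=+\infty$ on the translates of $U_j\cap\{d_j<0\}$, and $\tilde g_{j+1}=g_{j+1}$ elsewhere. At each point let $g'\le g''$ be the two smallest of $\tilde g_1,\dots,\tilde g_m$. Define
$$V=\{g'<m+3\},\qquad\Psi=\mu(g',g''),$$
with the convention $\mu(t,+\infty)=t$.

The function $\tilde g_{j+1}$ jumps only on the boundary of $U_j\cap\{d_j<0\}$ and its translates. At a point of this boundary, (3.2) gives $g_{j+1}>m+4$ if $d_j<0$. It gives $g_{j+1}\ge g_j+1=\tilde g_j+1$ if $d_j=0$. In either case $\tilde g_{j+1}$ has no effect on $V$ or $\Psi$ near that point. In particular $V$ is open.

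Consider a point of $V$. If $g''-g'>\frac12$, then $\Psi$ equals one of the $g_j$ nearby, so it is smooth of index at most one.

Otherwise $g'$ and $g''$ are both less than $m+4$. Up to translation the point then lies in some $U_j$, and $d_j>0$ there by what we have just shown. Nearby $\Psi=\mu(g_j,g_{j+1})$, and both functions have semipositive Hessian by (3.2). Lemma 2.1(1) gives $\operatorname{ind}\Psi\le1$.

At each point of $X$, some $\tilde g_j$ equals $j$. So $X\subset V$ and $\Psi\le m$ on $X$. The remaining assertions follow from $\Psi\ge g'-\frac14$. $\square$

### 3.4. Proof of Theorem 3.1

Let first $q=3$. Choose a smooth nondecreasing function $\chi$ equal to $-1$ on $(-\infty,m]$ and to $0$ on $[m+2,\infty)$. Choose a smooth convex function $h\ge0$ on $\mathbb R^3$ which vanishes on the ball of radius $2$ and is at least $m+2$ outside the ball of radius $4$. Set
$$\Phi=\chi\big(\Psi+h(x_1/K,x_2/K,x_3/K)\big)\ \text{ on }V,\qquad\Phi=0\ \text{ elsewhere}.$$
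By Lemma 3.3 this function is smooth and has the required support. Its index is at most two by Lemma 2.1(2). Its derivatives are bounded independently of $K$ because $\Psi$ is periodic. It equals $-1$ on $Y$ and $0$ on $\operatorname{supp}d\omega$. Together with 3.2, this proves (a)–(c).

Now let $q=3+k$ with $k\ge1$. All the objects above are supported in $\{|x_0|\le2m+1\}$. Substitute $x_0=|x'|-(2m+2)$, with $x'\in\mathbb R^{k+1}$. The new weight vanishes near $x'=0$ and has index at most $2+k=q-1$, by Lemma 2.1(3).

In polar coordinates, multiply each chain by the sphere $S^k$, and wedge $\omega$ with the normalized volume form of $S^k$. Properties (a)–(c) are preserved. $\square$

## 4. Failure of regularity at the boundary

### 4.1. Proof of Theorem 1.3

Let $N=q+1\le n-1$.

**Step 1. The domain.** For each $\ell\ge2$, apply Theorem 3.1 with $m=\ell^3$ and a number $K=K_\ell\ge10K_{\ell-1}$. Put $\lambda=K^{3\ell}$.

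We write $C_\ell$ for constants which depend on $\ell$ but not on $K$. For each $\ell$ only finitely many occur. We take $K_\ell$ so large that $C_\ell\le K$, $e^{-K}\le K^{-m}$, $\operatorname{supp}\omega\subset\{|x|<5K\}$ and
$$\theta_0\big((N+2)/K\big)\le\frac1{2\lambda}.\tag{4.1}$$

Let $e_1$ be the first coordinate vector, and put
$$A(x)=K^2(x-10e_1/K),\qquad \varphi_\ell=\frac K\lambda\,\Phi\circ A,\qquad F_\ell=A^*d\omega,\qquad\Gamma_\ell=A^{-1}\Gamma.$$
The last three objects are supported in the ball $B_\ell$ with center $10e_1/K$ and radius $5/K$. This ball is at distance at least $1/K$ from all the others.

We have $\|\varphi_\ell\|_{C^\ell}\le C_\ell K^{1-\ell}$. If the $K_\ell$ are large enough, the series $\varphi=\sum\varphi_\ell$ converges in $C^\infty$, is flat at $0$ and has small $C^1$ norm. Since the supports are disjoint, $\operatorname{ind}\varphi\le q-1$. Define $\Omega$ by (2.1) with $\theta=\theta_0$. Lemma 2.2 gives assertion (1).

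**Step 2. The datum.** Set
$$f_\ell=\lambda^{-\ell}e^{-\lambda w}F_\ell^\flat.$$
By (2.2), this form is $\bar\partial$-exact on $\mathbb C^n$.

On $\operatorname{supp}F_\ell$ we have $\varphi=0$, so $s\ge0$ on $\bar\Omega\cap\operatorname{supp}f_\ell$. Since $K^2\le\lambda$, the derivatives of $f_\ell$ of order at most $\ell-q-1$ are bounded on $\bar\Omega$ by $C_\ell/\lambda$. Hence $f=\sum f_\ell$ converges in $C^\infty(\bar\Omega)^q$. This gives (2).

**Step 3. A lower bound.** Suppose that a current $u$ as in (3) exists. After shrinking $U$, we may assume that $u$ has type $(0,q-1)$, compact support and finite order $k$. From now on $\ell$ is large, and the constants in $\lesssim$ do not depend on $\ell$.

On $\Gamma_\ell\times I$ consider the map
$$\iota(x,y,v)=\big(x+iy,\ 0,\ \varphi(x)+\lambda^{-1}+iv\big).$$
Its differential is bounded. On its image $|x|\le15/K$ and $|s|\le1/K$, so (2.3) applies. By (4.1), $\rho\le-1/(2\lambda)$ there. Hence the closed balls of radius $\delta=1/(8\lambda)$ centered on the image lie in $U\cap\Omega$.

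Let $u_\delta$ be the convolution of $u$ with a mollifier of radius $\delta$ which is a product of radial functions of the separate complex variables. Then
$$|u_\delta|\lesssim\lambda^{k+2n}.\tag{4.2}$$
By the mean value property in $w$, near the image of $\iota$ we have
$$\bar\partial u_\delta=\lambda^{-\ell}e^{-\lambda w}\tilde F^\flat,$$
where $\tilde F$ is an average of translates of $F_\ell$ by vectors of length at most $\delta$. Moreover
$$|\tilde F|\le C_\ell K^{2q},\qquad|\tilde F-F_\ell|\le C_\ell K^{2q+2}\delta,\qquad\mathbf M(\Gamma_\ell)\le C_\ell K^{3-2q}.$$
Therefore $\big|\int_{\Gamma_\ell}\tilde F-1\big|\le C_\ell K^5/\lambda\le\frac12$.

On the subspace $z''=0$ put
$$\Xi=e^{\lambda w}G\,dz\wedge dw,\qquad J=\int_{\Gamma_\ell\times I}\iota^*d(u_\delta\wedge\Xi).$$
The form $\Xi$ is holomorphic of top degree on this subspace. Hence, by (2.2),
$$d(u_\delta\wedge\Xi)=2^q\lambda^{-\ell}G\,\tilde F\wedge dz\wedge dw.$$
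The form $\tilde F$ uses all $q$ directions of $\Gamma_\ell$, so only the term $i^{N+1}dy\wedge dv$ of $\iota^*(dz\wedge dw)$ contributes. Integrating first over $I$ and using (2.3), we obtain
$$|J|\gtrsim\lambda^{-\ell}\big(K^{-N-1}-O(K^4e^{-K})\big)\gtrsim\lambda^{-\ell}K^{-N-1}.\tag{4.3}$$

**Step 4. An upper bound.** By Stokes' theorem, $J$ is the integral of $\iota^*(u_\delta\wedge\Xi)$ over the boundary of $\Gamma_\ell\times I$. On the image of $\iota$,
$$|e^{\lambda w}|=e^{1+K\Phi\circ A}\le e.$$
The boundary has three parts.

- On $A^{-1}Y\times I$ we have $\Phi\circ A=-1$, so $|\Xi|\lesssim e^{-K}$. The mass is $\lesssim C_\ell K^3$.
- On $A^{-1}Y'\times I$ we have $|\Xi|\lesssim1$. The mass is $\lesssim C_\ell K^{3-m}$.
- On $\Gamma_\ell\times\partial I$ we have $|\Xi|\lesssim e^{-K}$ by (2.3). The mass is $\lesssim C_\ell K^3$.

With (4.2), this gives $|J|\lesssim\lambda^{k+2n}K^{4-m}$. Comparison with (4.3) yields
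$$K_\ell^{\,\ell^3-3\ell(\ell+k+2n)-N-5}\lesssim1,$$
which is false for large $\ell$. This proves (3). $\square$

### 4.2. Proof of Corollary 1.4

The tangential part of $f$ is smooth and $\bar\partial_b$-closed. Suppose that it has a smooth primitive near $0$, and extend this primitive to a smooth form $u_0$ on a ball $U$ centered at $0$.

Then $g=f-\bar\partial u_0$ is closed in $U\cap\Omega$, and $\bar\partial\rho\wedge g=0$ on $U\cap b\Omega$. So the extension of $g$ by zero is a $\bar\partial$-closed current on $U$. It equals $\bar\partial u_1$ for some current $u_1$ on $U$. The sum $u_0+u_1$ contradicts Theorem 1.3(3). $\square$

## 5. Regularity at the boundary in top degree

In this section $\Omega$ satisfies $W(n-1)$. Let $r$ be a smooth defining function which is positive everywhere outside $\bar\Omega$.

### 5.1. A maximum principle on the complement

**Lemma 5.1.** *Let $B$ be a closed ball whose interior contains $\bar\Omega$, and let $\Sigma\subset B\setminus\bar\Omega$ be a closed collar of $bB$. Let $M\ge0$. Suppose that $h\in C^1(B\setminus\bar\Omega)$ grows at most like a power of $1/r$, and that*
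$$|\bar\partial h|\le r^{-M},\qquad|h|\le1\ \text{ on }\Sigma.$$
*Then $|h|\le Cr^{-M-3}$, with $C$ independent of $h$.*

*Proof.* At each $p\in B\setminus\bar\Omega$ there is a unit vector $L$ with
$$\partial r(L)=0,\qquad\partial\bar\partial r(L,\bar L)\ge-C_0r(p).\tag{5.1}$$
Near $b\Omega$, take a direction of nonnegative Levi form at the nearest boundary point and correct it by $O(r(p))$. Away from $b\Omega$, the claim holds for large $C_0$.

Choose $M'\ge1$ such that $r^{M+2+M'}h$ is bounded. For $\varepsilon>0$ put
$$\psi=(M+3)\log r+M'\log\frac r{r+\varepsilon}+a|z|^2,\qquad a=1+C_0(M+3+M').$$
By (5.1), $\partial\bar\partial\psi(L,\bar L)\ge1$. The derivatives of $\psi$ of order $j=1,2,3$ are $O(r^{-j})$, and $e^\psi\lesssim r^{M+3}$. These bounds are uniform in $\varepsilon$.

The function $e^\psi|h|$ tends to $0$ at $b\Omega$, so it attains its maximum $H$ at some point $p$. If $p\in\Sigma$, then $H\lesssim1$. We may therefore assume $p\notin\Sigma$ and $H>0$.

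Consider the disc $p+tL$, $|t|\le\varrho=c\,r(p)^3$. For small fixed $c$ it lies in $B\setminus\bar\Omega$. On it $r$ is comparable to $r(p)$ and $|\psi-\psi(p)|\le1$. By Taylor's formula, the mean of $\psi$ over the boundary circle is at least $\psi(p)+\varrho^2/2$.

The Cauchy transform gives a holomorphic function $h_0$ on the disc with
$$E:=\sup|h-h_0|\lesssim\varrho\,r(p)^{-M}.$$
Put $E'=Ee^{\psi(p)+1}/H$. Then $|h_0|\le He^{-\psi}(1+E')$ on the circle, and $|h_0(p)|\ge He^{-\psi(p)}(1-E')$. Since $\log|h_0|$ is subharmonic,
$$1-E'\le e^{-\varrho^2/2}(1+E').$$
Hence $E'\gtrsim\varrho^2$, and so
$$H\lesssim\varrho^{-1}r(p)^{-M}e^{\psi(p)}\lesssim1.$$

Letting $\varepsilon\to0$ bounds $r^{M+3}|h|$ by a constant which depends on $h$ only through $M'$. We may now repeat the argument with $M'=1$. $\square$

### 5.2. Proof of Theorem 1.5

**Step 1. Reduction by duality.** Take concentric open balls $B_1\Subset B_2\Subset B_3$ with $\bar\Omega\subset B_1$, and put $D=B_3\setminus\bar\Omega$. Let $\mathcal E^j$ be the Fréchet space of smooth $(0,j)$-forms on $B_3$ which vanish on $\bar\Omega$. Forms vanishing near $\bar\Omega$ are dense in it.

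It suffices to show that $\bar\partial:\mathcal E^{n-1}\to\mathcal E^n$ is onto. Indeed, extend a closed $f\in C^\infty(\bar\Omega)^{n-1}$ to a smooth form $\tilde f$ on $B_3$, and solve $\bar\partial v=\bar\partial\tilde f$ with $v\in\mathcal E^{n-1}$. The form $\tilde f-v$ is closed on the ball, hence exact, and it equals $f$ on $\bar\Omega$.

We use Banach's criterion [MV97, §26]: a continuous linear map between Fréchet spaces is onto if its transpose pulls equicontinuous sets back to equicontinuous sets. Every continuous functional on $\mathcal E^n$ is given by a distribution $u$ with compact support in $B_3$. Since $B_1$ and $B_2$ may be enlarged, it is enough to prove that
$$|\langle u,\bar\partial v\rangle|\le\|v\|_{C^k(\bar B_1)}\quad\text{for all }v\in\mathcal E^{n-1}\tag{5.2}$$
implies
$$|\langle u,g\rangle|\lesssim\|g\|_{C^{M+3}(\bar B_2)}\quad\text{for all }g\in\mathcal E^n,\tag{5.3}$$
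where $M=2n+k+1$. Here and below the constants do not depend on $u$.

**Step 2. The estimate.** By (5.2) and the Hahn–Banach theorem, there are distributions $\alpha_j$ supported in $\bar B_1$, bounded in the dual of $C^k$, with $\partial u/\partial\bar z_j=\alpha_j$ in $D$. In the connected shell $B_3\setminus\bar B_1$, the distribution $u$ is holomorphic and vanishes near $bB_3$. So it vanishes in the whole shell.

Let $\mathcal N$ be the fundamental solution of the Laplacian, and put
$$u_1=4\sum_j\frac{\partial\mathcal N}{\partial z_j}*\alpha_j,\qquad h=u-u_1.$$
On $B_3$, the distribution $u_1$ has order $k$ with uniform bounds. It is also uniformly bounded near $bB_2$, and therefore so is $h$.

In $D$ the function $h$ is harmonic. The coefficients of $\bar\partial h$ are harmonic restrictions of uniformly bounded distributions of order $k+1$. The mean value property, on balls of radius comparable to $r$, gives
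$$|\bar\partial h|\lesssim r^{-M}\quad\text{on }\bar B_2\setminus\bar\Omega.$$
The same argument shows that $h$ grows at most like a power of $1/r$. Lemma 5.1 now gives $|h|\lesssim r^{-M-3}$.

Choose $\chi\in C_c^\infty(B_2)$ equal to $1$ near $\bar B_1$. For $g$ vanishing near $\bar\Omega$,
$$\langle u,g\rangle=\langle u_1,\chi g\rangle+\langle h,\chi g\rangle.$$
Taylor's formula gives $|g|\lesssim r^{M+3}\|g\|_{C^{M+3}(\bar B_2)}$ on $\bar B_2\setminus\bar\Omega$. This proves (5.3) for such $g$, and by density for all $g\in\mathcal E^n$. $\square$

## 6. Failure of the $L^2$ estimate

### 6.1. Proof of Theorem 1.6

**Step 1. The domain.** Let $q_\ell$, $\ell\ge2$, take each of the values $2,\dots,n-1$ infinitely often. For a given $\ell$ write $q=q_\ell$ and $K=10^\ell$.

For each $q$ fix two smooth functions on $\mathbb R^q$. The function $T_0$ has compact support in the open ball of radius $5$ and equals $1$ on the unit ball. The function $F_0$ is supported in the unit ball and has integral $1$. Put
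$$T(x)=T_0(Kx-10e_1),\qquad F=F_0(Kx-10e_1)\,dx_1\wedge\dots\wedge dx_q.$$

By Vitali's covering theorem, there are finitely many disjoint closed balls in $\{\nabla T\ne0\}$ outside which $\nabla T$ has $L^2$ norm at most $e^{-K}$. On such a ball, with center $a$ and radius $R$, set
$$\Phi=-\exp\Big(-\frac1{R^2-|x-a|^2}\Big),$$
and set $\Phi=0$ elsewhere. Then $\Phi=0$ on $\operatorname{supp}F$, and $\operatorname{ind}\Phi\le1$ by Lemma 2.1(2).

Let $\varphi_\ell=\lambda^{-1/2}\Phi$. By dominated convergence, we can take $\lambda\ge K^2$ so large that
$$\|e^{\lambda\varphi_\ell}\nabla T\|_{L^2(\mathbb R^q)}\le2e^{-K}\tag{6.1}$$
and $\|\varphi_\ell\|_{C^\ell}\le c\,2^{-\ell}$, where $c>0$ is small and fixed.

Regard the $\varphi_\ell$ as functions on $\mathbb R^{n-1}$. They are supported in the disjoint slabs $5/K<x_1<15/K$. Their sum $\varphi$ is therefore smooth, flat at $0$ and of index at most one. Define $\Omega$ by (2.1) with $\theta(t)=\theta_0(t-1)$. By Lemma 2.2, its Levi form has at most one negative eigenvalue.

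**Step 2. The test forms.** Fix $q$, let $\ell$ be large with $q_\ell=q$, and split the coordinates as in 2.2 with $N=q$.

The form $f=e^{-\lambda w}F^\flat$ is $\bar\partial$-exact on $\mathbb C^n$. Since $s\ge0$ on $\Omega\cap\operatorname{supp}f$, we have $\|f\|\lesssim\lambda^{-1/2}$. If the range of $\bar\partial$ were closed in degree $q$, there would be a solution with
$$\bar\partial u=f,\qquad\|u\|\lesssim\lambda^{-1/2},$$
uniformly in $\ell$.

Fix cutoff functions $\beta(y,v)$ and $\beta''(z'')$ with small support and values in $[0,1]$, equal to $1$ near $0$. Fix a smooth nondecreasing function $b_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $b=b_0\big(\lambda(s-\varphi_\ell(x))\big)$ and
$$\psi=T\beta\beta''e^{\lambda w}G\;db\wedge dz\wedge dw\wedge dz''\wedge d\bar z''.$$
The factors involving $z''$ are omitted if $q=n-1$. This is a smooth $(n,n-q)$-form with compact support in $\Omega$.

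In $f\wedge\psi$, only the term $\frac\lambda2b_0'\,d\bar w$ of $db$ contributes. Since $T=1$ on $\operatorname{supp}F$, formula (2.3) gives
$$\Big|\int f\wedge\psi\Big|\gtrsim K^{-2q-1}.$$

In $d\psi$, only the derivatives of $T$ and $\beta$ survive. The form $db$ is $O(\lambda)$ and is supported in a layer of thickness $1/\lambda$, on which $|e^{\lambda w}|\lesssim e^{\lambda\varphi_\ell}$. Also $|G|\lesssim e^{-K}$ on $\operatorname{supp}d\beta$. By (6.1), $\|d\psi\|\lesssim\lambda^{1/2}e^{-K}$. Therefore
$$K^{-2q-1}\lesssim\Big|\int u\wedge d\psi\Big|\lesssim e^{-K},$$
which is false for large $\ell$. $\square$

### 6.2. Some remarks

**Remark 6.1.** We have not decided whether $W(2)$ implies regularity at the boundary in degree $2$ when $n\ge4$. The weight of Section 3 is obtained by flattening a function of index $q-2$. For $q=2$ that function would be convex, and the construction does not apply. We also leave open the case of real analytic boundaries, since our examples use infinitely many scales.

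**Remark 6.2.** Theorem 3.1 involves only the exterior derivative, so its weights can also be inserted in the corank one tube structures of [T76]. The outcome in intermediate degrees would have to be reconciled with the solvability theorem of Cordaro and Hounie [CH01]. We have not examined their proof, and no statement about those structures is used or claimed here.
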